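# A short self-contained proof of the Morini–Pellegrini theorem on integer Heffter arrays

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $[x,y]$ for the set of integers from $x$ to $y$. An *array* has nonzero integer entries and may have empty cells; a *block* is an array with no empty cells. The *support* of an array, or of a family of arrays, is the multiset of absolute values of its entries. An array is *zero-sum* if every row and every column sums to $0$.

An *integer Heffter array* $\mathrm H(m,n;s,k)$ is a zero-sum $m\times n$ array with support $[1,nk]$, having $s$ entries in each row and $k$ in each column. Archdeacon [1] conjectured that the necessary conditions

$$3\le s\le n,\qquad 3\le k\le m,\qquad ms=nk\equiv 0,3\pmod 4 \tag{$*$}$$

are sufficient. An *integer Heffter array set* $\mathrm{IHS}(a,b;c)$ is a family of $c$ zero-sum $a\times b$ blocks with support $[1,abc]$. We prove the following.

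**Theorem 1.** *Let $a,b\ge3$, $c\ge1$ and $abc\equiv0,3\pmod4$. An $\mathrm{IHS}(a,b;c)$ exists if* (i) *$a,b\notin\{3,5\}$, or* (ii) *$4\mid a$.*

**Theorem 2.** *Assume $(*)$. An $\mathrm H(m,n;s,k)$ exists if $\gcd(s,k)>1$, or $4\mid s$, or $s,k\notin\{3,5\}$.*

### Previous work

These are Theorems B and C of Morini and Pellegrini [7], and Theorem 2 contains their Theorem A. To my knowledge they are the best known results on the conjecture, and no other proof has appeared. Besides its own constructions, the proof in [7] relies on six earlier papers:

- the square arrays of Archdeacon, Dinitz, Donovan and Yazıcı [3] and of Dinitz and Wanless [4];
- the completely filled arrays of Archdeacon, Boothby and Dinitz [2];
- the even case [5], and the reduction theorem and $4\times3$ sets [6], of Morini and Pellegrini;
- the theorem of Pellegrini and Traetta [8] for odd $a,b\ge7$.

### What is new

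The proof below uses no result from the literature. It has three simplifications.

1. **One construction proves Theorem 1(i) whenever a side is odd.** A single progression of triples fills the borders of all the blocks. The unused numbers form two arithmetic progressions, which three fixed tiles absorb. This replaces Propositions 4.5 and 4.7 of [7] and the main construction of [8], with their case divisions modulo 4.
2. **One zigzag sequence gives square arrays on three and on five consecutive diagonals,** each by a one-line formula. This includes the five-diagonal arrays of order divisible by 4 asked for in [8, §1]. In [7] their absence is circumvented by a modified folding of the arrays of [4].
3. **The $4\times5$ and $4\times3$ sets need no division by the parity of $c$.** We use one parametric matrix in place of the five in [7], and three in place of the nine in [6].

Several ideas are borrowed. Shifting comes from [2, 3] and folding from [6]. Borders of width three, built from Skolem-type triples, appear in [7, 8]. The addition of four diagonals and the block $S_6$ below come from [3]. Our three-diagonal array is essentially the ladder construction of [3], which goes back to Youngs. We make no claim about the remaining cases of the conjecture.

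### Shifting

An array, or part of one, is *balanced* if each row and column contains equally many of its positive and negative entries. For balanced $A$, let $A[\lambda,x]$ be obtained by changing every absolute value $y$ to $\lambda y+x>0$ and keeping the signs. The contributions of $x$ cancel, so **all row and column sums are multiplied by $\lambda$**. We call $A[1,x]$ a *shift* of $A$.

Whenever we assemble *shifted copies* of balanced arrays whose supports are intervals, each copy is shifted so that its support starts just after the values already used.

## 2. Proof of Theorem 1(i)

**Lemma 3.** *Let $a,b\ge4$ be even, $c\ge1$ and $M=abc$.*

(a) *An $\mathrm{IHS}(a,b;c)$ exists.*

(b) *Let $U,V$ be disjoint arithmetic progressions of positive integers with difference $2$. Suppose that $|U|+|V|=M$, that $|U|$ is even and that $4\le |U|<|V|$. Then there are $c$ zero-sum $a\times b$ blocks with support $U\cup V$.*

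*Proof.* The following tiles are zero-sum, with supports $[1,16]$, $[1,24]$ and $[1,36]$:

$$
\begin{pmatrix}15&-16&2&-1\\-14&13&-7&8\\4&12&-6&-10\\-5&-9&11&3\end{pmatrix},\qquad
\begin{pmatrix}14&-2&6&-13&-12&7\\3&18&-5&9&-17&-8\\-1&4&21&-11&10&-23\\-16&-20&-22&15&19&24\end{pmatrix},
$$

$$
\begin{pmatrix}27&-23&2&-5&24&-25\\-33&29&-9&10&-31&34\\3&11&-1&-12&13&-14\\-4&-8&7&6&-16&15\\-28&21&20&-17&-22&26\\35&-30&-19&18&32&-36\end{pmatrix}.
$$

Divide each tile into *pieces* by absolute value: two pieces $[1,6]$, $[7,12]$ of size 6, and pieces $[13,16],[17,20],\dots$ of size 4. By inspection, every piece is balanced.

Both $a$ and $b$ are sums of 4's and 6's, so these tiles and their transposes tile $c$ rectangles of size $a\times b$. Using shifted copies proves (a).

For (b), we first choose pieces of total size $|U|$. Set aside two pieces of size 6 and group the other pieces of size 6 in pairs. If there is any such pair, there are at least two tiles, hence at least two pieces of size 4. So every multiple of 4 in $[0,M-12]$ is the total size of some pairs and some pieces of size 4. One of $|U|$ and $|U|-6$ is such a multiple, because $4\le|U|<M/2$ and either $M=16$ or $M\ge24$. In the second case, add one of the pieces set aside.

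Cut $U$ into runs of consecutive terms whose lengths are the sizes of the chosen pieces. Cut $V$ likewise for the other pieces. Replace each piece $A$ by the array $A[2,x]$ whose support is its run. Every row and column sum is doubled, and so remains $0$. ∎

**Lemma 4.** *Let $v_1,\dots,v_t$ be triples of nonzero integers, each with sum $0$, such that $v_{j+1}-v_j=(2,-1,-1)$. If $t\ge4$ and $t\ne5$, then there is a zero-sum $3\times t$ block with the same support as these triples.*

*Proof.* Let $\rho$ rotate the three coordinates, and put $w_i=\rho^i(2,-1,-1)$. Then $w_0+w_1+w_2=0$.

Two consecutive triples give the columns $\rho^iv_{j+1},\,-\rho^iv_j$, with row-sum vector $w_i$. Negating both columns gives $-w_i$. Three consecutive triples give the columns $v_{j+1},\,\rho v_{j-1},\,\rho^2v_j$. Their row-sum vector is $w_0-w_1$, since $v_j+\rho v_j+\rho^2v_j=0$.

The cases $t=4,6,7,9$ now follow, respectively, from the vanishing of

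$$w_0-w_0,\qquad w_0+w_1+w_2,\qquad (w_0-w_1)-w_0+w_1,\qquad (w_0-w_1)+w_1+w_1+w_2 .$$

Every other $t$ is reached by appending blocks with four columns. ∎

*Proof of Theorem 1(i).* By Lemma 3(a) and transposition, we may assume that $b\ge7$ is odd. Put $b'=b-3$. Put $a'=a$ if $a$ is even and $a'=a-3$ otherwise. Then $a',b'\ge4$ are even.

Cut each of $c$ empty $a\times b$ rectangles into an $a\times3$ strip, an $a'\times b'$ rectangle and, if $a$ is odd, a $3\times b'$ strip. Let $3T$ be the total number of cells in the strips, and put $M=a'b'c$ and $N=abc=M+3T$. Since $4\le T\le c(a'+b'+3)$,

$$N-4T=M-T\ge c\big((a'-1)(b'-1)-4\big)\ge5. \tag{1}$$

Consider the triples

$$v_j=\big(2j-1,\ \ N-T+1-j,\ \ -(N-T+j)\big),\qquad 1\le j\le T.$$

Give each strip a run of consecutive triples and fill it by Lemma 4, transposing where necessary. This uses the odd numbers below $2T$ and the interval $[N-2T+1,N]$. The unused numbers in $[1,N]$ form the two progressions

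$$U=\{\text{odd numbers in }[2T+1,N-2T]\},\qquad V=\{\text{even numbers in }[2,N-2T]\}.$$

The size $|U|=\lceil N/2\rceil-2T$ is even because $N\equiv0,3\pmod4$. By (1) it is at least 3, hence at least 4. Also $|V|\ge|U|+T-1>|U|$. Lemma 3(b) now fills the $c$ remaining rectangles. ∎

## 3. Proof of Theorem 1(ii)

By part (i), only $b=3,5$ remain. Stacking the blocks of an $\mathrm{IHS}(4,b;ac/4)$ in groups of $a/4$ gives an $\mathrm{IHS}(a,b;c)$. After transposing, it therefore suffices to construct an $\mathrm{IHS}(5,4;c)$ and an $\mathrm{IHS}(3,4;c)$ for every $c\ge1$.

**Five rows.** For $0\le i<c$, put $r=8i$, $x=12c-4i-4$, $y=12c+4i$ and $z=16c+4i$, and take

$$
\begin{pmatrix}
r+3&r+5&-(r+7)&-(r+1)\\
x+4&x+1&-(x+3)&-(x+2)\\
-(y+4)&-(y+1)&y+2&y+3\\
z+2&-(z+4)&r+8&-(r+6)\\
-(z+1)&z+3&-(r+4)&r+2
\end{pmatrix}.
$$

The rows sum to $0$, and the columns sum to $\pm(r+x-y+4)=0$. As $i$ varies, the entries involving $r,x,y,z$ have supports $[1,8c]$, $[8c+1,12c]$, $[12c+1,16c]$ and $[16c+1,20c]$, respectively.

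**Three rows.** For $c=1$, take the known block (see [6])

$$\begin{pmatrix}1&2&3&-6\\8&-12&-7&11\\-9&10&4&-5\end{pmatrix}.$$

For $c\ge2$, consider the $2c-2$ blocks

$$
\begin{pmatrix}2j&-(2j-1)\\6c-j&-(10c+1-j)\\-(6c+j)&10c+j\end{pmatrix}\quad(1\le j\le c),
$$

$$
\begin{pmatrix}2j&-(2j-1)\\-(10c+1+j)&6c+j\\10c+1-j&-(6c+1-j)\end{pmatrix}\quad(c+2\le j\le 2c-1).
$$

All have zero column sums and row sums $(1,-4c-1,4c)$. Pair them arbitrarily. Each pair $A,B$ gives a zero-sum $3\times4$ block $(A\mid -B)$, so we obtain $c-1$ blocks.

The first family has support

$$[1,2c]\cup[5c,6c-1]\cup[6c+1,7c]\cup[9c+1,11c].$$

The second, which is empty if $c=2$, has support

$$[2c+3,4c-2]\cup[4c+2,5c-1]\cup[7c+2,8c-1]\cup[8c+2,9c-1]\cup[11c+3,12c].$$

The twelve remaining elements of $[1,12c]$ form the support of the last zero-sum block:

$$
\begin{pmatrix}
4c-1&-(2c+1)&-4c&2c+2\\
4c+1&-6c&-(7c+1)&9c\\
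-8c&8c+1&11c+1&-(11c+2)
\end{pmatrix}.
$$

This completes the proof of Theorem 1. ∎

## 4. Square arrays on consecutive diagonals

Rows and columns of an $L\times L$ array are indexed modulo $L$. *Diagonal $\alpha$* consists of the cells $(i,i+\alpha)$. The next lemma adapts the usual graceful labelling of a path.

**Lemma 5.** *Let $\varepsilon=\pm1$, and let $L\ge3$ satisfy $L\equiv0$ or $\varepsilon\pmod4$. There are numbers $f_i$, $i\in\mathbb Z_L$, with*

$$\{|f_i|\}=\{\tfrac12,\tfrac32,\dots,L-\tfrac12\},\qquad \{|f_i+\varepsilon f_{i+1}|\}=[1,L].$$

*Proof.* Let $y_1,\dots,y_L$ be the zigzag $L-\frac12,\ \frac12,\ L-\frac32,\ \frac32,\dots$, and put $p=\lceil L/2\rceil$. For $1\le i<L$,

$$|y_i-y_{i+1}|=L-i,\qquad y_i+y_{i+1}=\begin{cases}L&i\text{ odd},\\L-1&i\text{ even}.\end{cases}$$

Also $|y_L-y_1|=L-p$. Thus the cyclic differences are $1,\dots,L-1$, with $L-p$ repeated.

If $L\equiv1\pmod4$, then $p$ is odd, and we put $I=\{p\}$. Otherwise $p$ is even, and we put $I=\{1,p\}$. In both cases, replacing the difference by the sum at each $i\in I$ produces exactly $1,\dots,L$.

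It remains to choose $f_i=\pm y_i$ so that $f_i$ and $\varepsilon f_{i+1}$ have the same sign exactly when $i\in I$. This prescribes $L-|I|$ sign changes around the cycle if $\varepsilon=1$, and $|I|$ if $\varepsilon=-1$. By hypothesis that number is even, so the choice is possible. ∎

For example, $L=8$ and $\varepsilon=-1$ give $f=\frac12(15,-1,-13,-3,11,5,9,7)$, with cyclic differences $8,6,5,7,3,2,1,4$.

For $e\ge2$, let $Z_e$ be the $e\times e$ array whose column $j$, for $1\le j\le e$, contains just $2j$ in row $j$ and $-(2j-1)$ in row $j+1$ (mod $e$). It is balanced, has support $[1,2e]$ and fills two adjacent diagonals. All its column sums are $1$.

**Proposition 6.** *Let $3\le d\le L$, $d\not\equiv2\pmod4$ and $dL\equiv0,3\pmod4$. There is an $\mathrm H(L,L;d,d)$ whose entries fill $d$ consecutive diagonals.*

*Proof.* Put $K=2L+\frac12$ and $K'=4L+\frac12$.

For $d=3$ we have $L\equiv0,1\pmod 4$. Apply Lemma 5 with $\varepsilon=1$, and fill columns $i-1,i,i+1$ of row $i$ with

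$$f_{i-1}-K,\qquad -f_{i-1}-f_i,\qquad f_i+K.$$

For $d=5$ we have $L\equiv0,3\pmod 4$. Apply Lemma 5 with $\varepsilon=-1$, and fill columns $i-2,\dots,i+2$ of row $i$ with

$$-f_{i-2}-K',\qquad f_{i-1}-K,\qquad f_{i-2}-f_{i-1},\qquad f_i+K,\qquad -f_i+K'.$$

In both cases row $i$ sums to $0$. Column $i$ contains the same expressions with the signs of $K$ and $K'$ reversed, so it also sums to $0$. The main diagonal has support $[1,L]$. The other absolute values are $K\pm f_i$, which cover $[L+1,3L]$, and for $d=5$ also $K'\pm f_i$, which cover $[3L+1,5L]$.

For $d=4$, superimpose $Z_L$ and $-Z_L[1,2L]$, moving the latter cyclically two columns to the right. The row sums cancel, and each column sums to $1-1=0$. This array is balanced, and rotating its columns moves it to any four consecutive diagonals.

For larger $d$, start from the array of width 3, 4 or 5 congruent to $d$ modulo 4, and add shifted copies of the array of width 4 next to it. ∎

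## 5. Proof of Theorem 2

Put $d=\gcd(s,k)$, $s=ds_1$ and $k=dk_1$. By $(*)$, we have $m=ek_1$ and $n=es_1$ for an integer $e\ge d$. Put $L=ek_1s_1=\operatorname{lcm}(m,n)$, so that $nk=dL$.

**Case 1: $d=1$, or $d=2$ with $e$ even.** Here $m=ck$ and $n=cs$ with $c=e/d$. Theorem 1 gives an $\mathrm{IHS}(s,k;c)$. Transpose its blocks and arrange them block-diagonally.

**Case 2: $d=2$ with $e$ odd.** By $(*)$, $L$ is even. After transposing, we may assume that $s_1$ is even, so $k_1\ge3$ is odd. The $e\times2e$ arrays

$$P=\big(Z_e\mid -Z_e[1,2e]\big),\qquad Q=\big(-Z_e[2,0]\mid Z_e[2,-1]\big)$$

are balanced, with support $[1,4e]$ and zero row sums. The column sums of $Q$ are $-2$ times those of $P$.

Stack shifted copies of $Q,P,P$ and of $(k_1-3)/2$ pairs $P,-P$. This gives a balanced $\mathrm H(m,2e;4,k)$. Place $s_1/2$ shifted copies of it side by side.

**Case 3: $d\ge3$ and $d\not\equiv2\pmod4$.** Take the array of Proposition 6 and *fold* it: move the entry in cell $(i,j)$ to cell $(i\bmod m,\ j\bmod n)$.

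Suppose that filled cells $(i,i+\alpha)$ and $(i',i'+\alpha')$ have the same image, where $\alpha,\alpha'$ lie in the interval of $d$ integers indexing the filled diagonals. Since $e$ divides $m$ and $n$, we get $\alpha\equiv\alpha'\pmod e$. Since $e\ge d$, this forces $\alpha=\alpha'$. Then $i\equiv i'$ modulo both $m$ and $n$, hence modulo $L$. So no two entries collide.

Each new row is the union of $s_1$ old rows, and each new column is the union of $k_1$ old columns. The result is an $\mathrm H(m,n;s,k)$.

**Case 4: $d\ge6$ and $d\equiv2\pmod4$.** Again $L$ is even. The blocks

$$S_6=\begin{pmatrix}-1&5&2&-7&-9&10\\3&-4&-6&8&11&-12\end{pmatrix},\qquad S_4=\begin{pmatrix}1&-2&-5&6\\-3&4&7&-8\end{pmatrix}$$

are balanced and have zero row sums. In each, the entries of the odd-numbered columns total $0$, as do those of the even-numbered columns. Appending $(d-6)/4$ shifted copies of $S_4$ to $S_6$ gives a $2\times d$ block $S$ with the same properties and support $[1,2d]$.

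For $0\le t<L/2$, put a shifted copy of $S$ in rows $2t,2t+1$ and columns $2t,\dots,2t+d-1$ of an $L\times L$ array. Each column receives one shifted copy of every column of $S$ of one parity. We therefore obtain an $\mathrm H(L,L;d,d)$. Its even rows use diagonals $0,\dots,d-1$ and its odd rows use diagonals $-1,\dots,d-2$.

Fold as in Case 3. The only new possible collision has $e=d$ and $\{\alpha,\alpha'\}=\{-1,d-1\}$. But then $m$ is even and $i,i'$ have opposite parity, contradicting $i\equiv i'\pmod m$. So folding again gives an $\mathrm H(m,n;s,k)$. ∎
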